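\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,stmaryrd,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{conventions}{Notation and conventions}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\z}{^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\csr}{C^*_r}
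\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{$C^*$-diagonals from arbitrary open subgroupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all open subgroupoids $S$ of a locally compact groupoid $G$, with Haar system and twist $\E$, for which $\csr(S;\E_S)$ is a $C^*$-diagonal in $\csr(G;\E)$. The answer was known for normal subgroupoids of Hausdorff \'etale groupoids, and we assume none of these three properties. Normality turns out not to be necessary. What is necessary is that the number of cosets in $SgS$ be a finite and locally constant function of $g$. We also compute the Weyl groupoid and twist of these pairs in terms of double cosets, and we answer the part of a question of Renault that concerns free actions.
\end{abstract}

\maketitle

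\section{Introduction}

Every open subgroupoid $S$ of a locally compact groupoid $G$ with twist $\E$ gives an inclusion $\csr(S;\E_S)\subset\csr(G;\E)$. Our aim is to decide, from $S$, $G$ and $\E$ alone, whether this inclusion is a $C^*$-diagonal. The model case is the unit space of a Hausdorff \'etale groupoid. There the subalgebra is Cartan precisely when $G$ is effective, and it is a $C^*$-diagonal precisely when $G$ is principal. Moreover, every Cartan pair has such a model, given by its Weyl groupoid and twist \cite{Kum,Ren08,Raad}.

When $G$ has more isotropy, one looks for larger abelian subgroupoids. Sufficient conditions for these to give Cartan subalgebras appear in \cite{BNRSW,DGNRW,IKRSW}. Duwenig, Williams and Zimmerman \cite{DWZ} found conditions that are necessary and sufficient for normal subgroupoids of Hausdorff \'etale groupoids; see \cite{ADHMNY} for a recent application. The Weyl pairs of these non-traditional Cartan subalgebras were computed in \cite{DGN,Duw}, and Duwenig deduced the following criterion.

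\begin{thm}[{\cite[Theorem B]{Duw}}]\label{thm:Duw}
Let $G$ be Hausdorff and \'etale, and let $S$ be open and normal. Then $\csr(S;\E_S)$ is a $C^*$-diagonal in $\csr(G;\E)$ if and only if $\E_S$ is abelian and closed, and each $e\in\Iso(\E)\setminus\E_S$ satisfies $e\sigma=z\cdot\sigma e$ for some $\sigma\in\E_S$ and $z\in\T\setminus\{1\}$.
\end{thm}

Normality is used to make functions supported on bisections normalize the subalgebra. The more detailed \cite[Theorem 5.2]{Duw} assumes instead that normalizers supported on bisections generate $\csr(G;\E)$, and shows that this forces $S$ to be normal. Some diagonals escape both statements: Example~\ref{ex:36} is a twisted group of order $36$ in which a non-normal subgroup gives a $C^*$-diagonal, although no normal subgroup gives a maximal abelian subalgebra.

To describe what replaces normality, let $S\subset\Iso(G)$ be a subgroupoid. For $g\in G$ with source $u\in S\z$ and range $v\in S\z$, put
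\[
 \ind(g)\coloneqq|SgS/S|=\bigl[S(v):S(v)\cap gS(u)g\inv\bigr].
\]
We call $S$ \emph{almost normal} if $G\z\subset S$ and $\ind$ is finite and locally constant on $G$. Normality is the case $\ind\equiv1$. For a discrete group, the definition says that $(G,S)$ is a Hecke pair. We do two things, for groupoids that need not be Hausdorff, \'etale or second countable:
\begin{enumerate}
\item We construct Cartan subalgebras from almost normal subgroupoids and compute their Weyl pairs (Theorem~\ref{thm:A}).
\item We characterize the open subgroupoids that give $C^*$-diagonals, with no hypothesis on normality or on normalizers (Theorem~\ref{thm:B}).
\end{enumerate}

Section~\ref{sec:prelim} sets up the twisted dual $X=\widehat S^{\E}$, which is the spectrum of $\csr(S;\E_S)$, and the representations induced from its points. Without normality, $\E$ does not act on $X$. It only relates points: we call $(\mu,e,\kappa)\in X\times\E\times X$ \emph{compatible} if $\mu$ lies over $r(e)$, $\kappa$ lies over $s(e)$, and $\mu(e\sigma e\inv)=\kappa(\sigma)$ whenever both sides are defined. Section~\ref{sec:Weyl} contains the following extension of \cite[Theorem A]{Duw}.

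\begin{thmx}\label{thm:A}
Let $\E$ be a twist over a locally compact groupoid $G$ with Haar system. Let $S$ be clopen and almost normal, with $\E_S$ abelian. Then $\csr(S;\E_S)$ is a Cartan subalgebra of $\csr(G;\E)$ if and only if the pairs $(e,\kappa)$ with $e\notin\E_S$ and $(\kappa,e,\kappa)$ compatible form a set with empty interior in the fibre product $\E*X$.

In that case, the Weyl groupoid is the space of compatible triples modulo $(\mu,e,\kappa)\sim(\mu,\tau e\sigma,\kappa)$ for $\tau,\sigma\in\E_S$. The Weyl twist is the quotient by the finer relation in which $\mu(\tau)\kappa(\sigma)=1$.
\end{thmx}

The precise statements, including the multiplication, are Theorems~\ref{thm:Cartan} and~\ref{thm:Weyl}. Our main result is proved in Section~\ref{sec:diag}. For $e\in\E(u)$, write $[e,\E_S]\coloneqq\{e\inv\sigma\inv e\sigma:\sigma\in\E_S(u)\}$.

\begin{thmx}\label{thm:B}
Let $\E$ be a twist over a locally compact groupoid $G$ with Haar system, and let $S$ be an open subgroupoid containing $G\z$. The following are equivalent.
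\begin{enumerate}[label=\textup{(\roman*)}]
\item $\csr(S;\E_S)$ is a $C^*$-diagonal in $\csr(G;\E)$.
\item $\E_S$ is abelian, $S$ is almost normal, and for each $u\in G\z$ and $e\in\E(u)\setminus\E_S$, the closure of $[e,\E_S]$ in $\E(u)$ contains $z\cdot u$ for some $z\in\T\setminus\{1\}$.
\end{enumerate}
\end{thmx}

The full version, Theorem~\ref{thm:diag}, also covers subgroupoids that omit some units. If $G$ is \'etale, these never give diagonals, and the closure in (ii) can be dropped. Thus Theorem~\ref{thm:Duw} is the case $\ind\equiv1$, and its closedness condition is redundant. Our proof uses neither the Weyl groupoid nor Kumjian's reconstruction theorem, as requested in \cite[Problem 6.1]{Duw}.

Subsection~\ref{ssec:applications} gives examples showing that local constancy and the closure are both needed. It also treats Renault's question \cite[Problem 6.2]{Duw} on the action of $G/S$ on $X$ for normal $S$. We characterize freeness in general, and topological freeness when $S$ is open and $G$ is Hausdorff and second countable. Section~\ref{sec:problems} records what is left open.

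Several ingredients have precedents. The double coset computation in Lemma~\ref{lem:eigen} is Mackey's \cite{Mac}. That commensurators govern normalizers is known for group von Neumann algebras \cite{FGS}, and finite twisted groups without normal Lagrangian subgroups are studied in \cite{BGM}. For normal $S$ and second countable $G$, the groupoid model in Theorem~\ref{thm:A} is known beyond the \'etale setting \cite{IKRSW,RenExt}.

\section{Preliminaries}\label{sec:prelim}

\begin{conventions}
A groupoid $G$ is \emph{locally compact} if its unit space $\cU$ is Hausdorff and every point of $G$ has a compact Hausdorff neighborhood. The fibres $uG=r\inv(u)$ and $Gu=s\inv(u)$ are then Hausdorff. We write $G(u)=uG\cap Gu$, and we call a groupoid \emph{abelian} if it is a bundle of abelian groups.

We fix a left Haar system $(\lambda^u)$ with full supports, so $r$ and $s$ are open, and we let $\lambda_u$ be the image of $\lambda^u$ under inversion. \'Etale groupoids carry counting measures. A \emph{twist} is a central extension $\T\times\cU\to\E\xrightarrow{\pi}G$ that is a locally trivial principal $\T$-bundle. We put $\E_U=\pi\inv(U)$, and we regard $\T$-invariant functions on $\E$ as functions on $G$. Whenever the letters $e$ and $g$ occur together, $g=\pi(e)$.
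\end{conventions}

\subsection{Twisted groupoid $C^*$-algebras}
For a Hausdorff open set $U\subset G$, let $C_c(U;\E)$ consist of the $f\in C_c(\E_U)$ with $f(z\cdot e)=zf(e)$, extended by zero to $\E$. These spaces span a $*$-algebra $\cC(G;\E)$, with
\[
 (f_1*f_2)(e)=\int f_1(x)f_2(x\inv e)\,d\lambda^{r(e)}(x),\qquad f^*(e)=\overline{f(e\inv)}.
\]
By partitions of unity, it suffices to let $U$ run through any cover of $G$ by Hausdorff open sets. Convolution defines a nondegenerate representation $\theta_u$ on the space $L^2(Gu;\E)$ of equivariant $\lambda_u$-square-integrable functions. The algebra $A\coloneqq\csr(G;\E)$ is the completion in the norm $\sup_u\|\theta_u(\cdot)\|$, which satisfies
\begin{equation}\label{eq:Schur}
 \|f\|^2\le\sup_u\|f\|_{L^1(\lambda^u)}\cdot\sup_u\|f\|_{L^1(\lambda_u)}.
\end{equation}
Functions $h\in C_0(\cU)$ act as multipliers by $hf=(h\circ r)f$ and $fh=(h\circ s)f$. See \cite{Ren80}, and \cite{KS,MW} for the non-Hausdorff case.

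Let $S$ be an open subgroupoid with the restricted Haar system and regular representations $\theta_v^S$. The set $Gu\cap r\inv(S\z)$ is a disjoint union of open sets $Sg$. Right translation identifies the action of $\cC(S;\E_S)$ on $L^2(Sg;\E)$ with $\theta^S_{r(g)}$. Hence $B\coloneqq\csr(S;\E_S)$ is a subalgebra of $A$.

We call an open set $Y\subset\cU$ \emph{conull} if $Gu\setminus r\inv(Y)$ is $\lambda_u$-null for every $u\in\cU$. For \'etale $G$, this means $Y=\cU$.

\begin{lemma}\label{lem:reduction}
Let $S$ be an open subgroupoid, and put $Y=S\z$.
\begin{enumerate}
\item $B$ is commutative if and only if $\E_S$ is abelian.
\item If $B$ contains an approximate unit for $A$, then $Y$ is conull.
\item If $Y$ is conull, then $A=\csr(G|_Y;\E_{G|_Y})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $B$ is commutative, then $hb=bh$ for all $h\in C_0(\cU)$ and $b\in B$, so $r=s$ on $S$. Restriction then maps $\cC(S;\E_S)$ homomorphically onto the twisted convolution algebra of $S(u)$, which is commutative only if $\E_S(u)$ is abelian. The converse is clear.

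(2) The restriction of $\theta_u$ to $B$ is nondegenerate, and every function in $\theta_u(B)L^2(Gu;\E)$ vanishes off $r\inv(Y)$.

(3) Let $f\in C_c(U;\E)$, and let $h$ run through the increasing net of functions in $C_c(Y)$ with $0\le h\le1$. The compactly supported continuous functions $u\mapsto\|f-hf\|_{L^1(\lambda_u)}$ decrease pointwise to $0$, hence uniformly by Dini's theorem. So $hf\to f$ by \eqref{eq:Schur}. The same holds for $f^*$, and therefore $hfh\to f$.
\end{proof}

\subsection{Cartan pairs and Weyl pairs}
A \emph{normalizer} of a subalgebra $B\subset A$ is an $n\in A$ with $nBn^*\cup n^*Bn\subset B$. We call $B$ \emph{regular} if the normalizers generate $A$, or equivalently span a dense subspace. It is \emph{Cartan} if it is regular, maximal abelian, and the range of a faithful conditional expectation $\Phi$. It is a \emph{$C^*$-diagonal} if, in addition, each character of $B$ extends to only one state of $A$.

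A Cartan subalgebra contains an approximate unit for $A$ \cite{Pitts}. Hence $n^*n,nn^*\in B$ for every normalizer $n$. For $x\in\dom(n)\coloneqq\{x\in\widehat B:x(n^*n)\ne0\}$, the formula
\begin{equation}\label{eq:alpha}
 \alpha_n(x)(b)=x(n^*bn)/x(n^*n)
\end{equation}
then defines a character of $B$.

The rest of this subsection is needed only for Theorem~\ref{thm:Weyl}. The Weyl twist $\Sigma$ of a Cartan pair consists of classes $\llbracket n,x\rrbracket$ with $x\in\dom(n)$, multiplied by $\llbracket m,\alpha_n(x)\rrbracket\llbracket n,x\rrbracket=\llbracket mn,x\rrbracket$. Each map $(z,x)\mapsto\llbracket zn,x\rrbracket$ is a homeomorphism of $\T\times\dom(n)$ onto an open set. The Weyl groupoid is $W=\Sigma/\T$, with elements $[n,x]$.

By \cite[Corollary 5.3 and Theorem 5.9]{Ren08} and \cite[Theorem 1.2]{Raad}, the GNS space of $x\circ\Phi$ is $\ell^2(Wx;\Sigma)$. The vector of $n$ in this space is supported over $[n,x]$ and is positive at $\llbracket n,x\rrbracket$. Consequently:
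\begin{itemize}
\item[(W)] For $x\in\dom(n)\cap\dom(m)$, the GNS vectors of $n$ and $m$ are proportional if $[n,x]=[m,x]$ and orthogonal otherwise. They are positive multiples of each other if and only if $\llbracket n,x\rrbracket=\llbracket m,x\rrbracket$.
\end{itemize}

\subsection{The twisted dual of $S$}

\begin{assumption}\label{as:1}
$S$ is an open subgroupoid containing $\cU$, and $\E_S$ is abelian.
\end{assumption}

This is in force for the rest of the section. Call an open set $U\subset G$ \emph{small} if it lies in a compact Hausdorff set, and $U\inv U$ and $UU\inv$ are Hausdorff subsets of $S$. Small sets form a basis, by continuity of the groupoid operations. Since $S\subset\Iso(G)$, a small set $U$ satisfies
\begin{equation}\label{eq:small}
 U\cap Gs(g)=U\cap r(g)G\subset gS\qquad(g\in U).
\end{equation}
For $f\in C_c(U;\E)$ we have $f^**f\in C_c(U\inv U;\E)\subset B$, and likewise $f*f^*\in B$. So every approximate unit of $B$ is one for $A$.

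Let $X(u)$ be the set of continuous homomorphisms $\kappa\colon\E_S(u)\to\T$ with $\kappa(z\cdot u)=z$. The \emph{twisted dual} is $X=\bigsqcup_uX(u)$, with bundle map $P\colon X\to\cU$. For $V\subset\E$ and $\Omega\subset X$, write $V*\Omega=\{(e,\kappa)\in V\times\Omega:s(e)=P(\kappa)\}$. For $f\in\cC(G;\E)$, put
\[
 \widehat f(e,\kappa)\coloneqq\int_{S(s(e))}f(e\sigma)\overline{\kappa(\sigma)}\,d\lambda^{s(e)}(\sigma)\qquad\bigl((e,\kappa)\in\E*X\bigr).
\]
For $b\in\cC(S;\E_S)$, put $\kappa(b)\coloneqq\widehat b(P(\kappa),\kappa)$. If $g$ lies in a small set $U$, we can choose $f\in C_c(U;\E)$ with $\widehat f(e,\kappa)\neq0$: extend a bump function times $x\mapsto\kappa(e\inv x)$ from $e\E_S$ to $\E_U$.

Versions of the next lemma are in \cite{MRW,RenExt,Duw}. We include a proof because our hypotheses are weaker.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item The functionals $b\mapsto\kappa(b)$ identify $X$ with the spectrum of $B$. For the resulting topology, $P$ is continuous.
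\item If $U$ is small and $f\in C_c(U;\E)$, then $\widehat f$ is continuous on $\E_U*X$. The map $(\sigma,\kappa)\mapsto\kappa(\sigma)$ is continuous on $\E_S*X$.
\item Every convergent net in $\cU$ has a subnet that lifts to a convergent net in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b_v$ for the restriction of $b$ to $\E_S(v)$.

(1) The Fourier transform identifies $\theta_u^S(B)=\csr(S(u);\E_S(u))$ with $C_0(X(u))$, so each $\kappa$ is a character. Conversely, a character $\chi$ satisfies $\chi(hb)=h(u)\chi(b)$ for a unique $u\in\cU$, which depends continuously on $\chi$. If $V\subset S$ is Hausdorff and open and $b\in C_c(V;\E)$, then $v\mapsto\|b_v\|_1$ is continuous. Letting the support of $h$ shrink to $u$ gives $|\chi(b)|\le\|b_u\|_1$.

Thus $\chi$ induces an $L^1$-contractive functional on each $C_c(V\cap S(u);\E)$, and these functionals agree on overlaps. By partitions of unity on $S(u)$, they glue to an $L^1$-contractive functional $\chi_u$ with $\chi(b)=\chi_u(b_u)$ for all $b\in\cC(S;\E_S)$. This is a character of the twisted $L^1$-algebra of $S(u)$, so it is given by an element of $X(u)$.

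(2) Fix $e_0\in\E_U$, and extend $\sigma\mapsto f(e_0\sigma)$ to some $b\in C_c(U\inv U;\E)$. Then
\[
 |\widehat f(e,\kappa)-\kappa(b)|\le\int|f(e\sigma)-b(\sigma)|\,d\lambda^{s(e)}(\sigma).
\]
For $g$ in a compact subset of $U$, the integrand is a compactly supported continuous function on the Hausdorff space of composable pairs $(g,\pi(\sigma))$ with $\pi(\sigma)\in U\inv U$. So the integral is continuous in $e$, and it vanishes at $e_0$. This proves the first claim. The second follows because $\widehat f(\sigma,\kappa)=\kappa(\sigma)\kappa(f)$ when $U\subset S$.

(3) Let $u$ be the limit. Take a small $V\subset S$ containing $u$ and $b\in C_c(V;\E)$ with $b(u)\ne0$, and put $c=b^**b\in C_c(V\inv V;\E)$. Then
\[
 \|c_v\|_2\le\|b_v\|_2\max_{\kappa\in X(v)}|\kappa(b)|.
\]
Both $L^2$-norms are continuous in $v$ and nonzero at $u$. So for some $\varepsilon>0$, the compact set $\{\kappa:|\kappa(b)|\ge\varepsilon\}$ meets $X(v)$ for all $v$ near $u$.
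\end{proof}

\begin{defn}
For $e\in\E$, let $D_e\coloneqq\E_S(s(e))\cap e\inv\E_Se$. This is an open subgroup of $\E_S(s(e))$ of index $\ind(g\inv)$, and $eD_ee\inv=D_{e\inv}$. The space of compatible triples is
\[
 Z\coloneqq\{(\mu,e,\kappa):P(\mu)=r(e),\ P(\kappa)=s(e),\ \mu(e\sigma e\inv)=\kappa(\sigma)\text{ for all }\sigma\in D_e\}.
\]
It is invariant under $(\mu,e,\kappa)\mapsto(\kappa,e\inv,\mu)$ and under multiplying $e$ on either side by $\E_S$. We put
\[
 F\coloneqq\{(e,\kappa)\in\E*X:e\notin\E_S,\ (\kappa,e,\kappa)\in Z\}.
\]
For $e\in\E(u)$, let $K_e$ be the closure of $[e,\E_S]\cap\E_S$ in $\E_S(u)$.
\end{defn}

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item $Z$ is closed in $X\times\E\times X$.
\item For $e\in\E(u)$, the set $K_e$ is a subgroup, and $(\kappa,e,\kappa)\in Z$ if and only if $\kappa|_{K_e}=1$. Such a $\kappa\in X(u)$ exists if and only if $K_e\cap\T\cdot u=\{u\}$.
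\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\mu_i,e_i,\kappa_i)\in Z$ converge to $(\mu,e,\kappa)$, and let $\sigma\in D_e$. Since $s$ is open, after passing to a subnet there are $\sigma_i\in\E_S(s(e_i))$ with $\sigma_i\to\sigma$. Since $S$ is open, eventually $\sigma_i\in D_{e_i}$. Now pass to the limit in $\mu_i(e_i\sigma_ie_i\inv)=\kappa_i(\sigma_i)$, using Lemma~\ref{lem:dual}(2).

(2) The commutator $e\inv\sigma\inv e\sigma$ lies in $\E_S$ exactly when $\sigma\in D_{e\inv}$, and it is multiplicative in $\sigma$ on that group. This gives the first sentence. If $\kappa|_{K_e}=1$, then $K_e$ meets $\T\cdot u$ trivially, because $\kappa(z\cdot u)=z$. Conversely, if the intersection is trivial, then $\T$ embeds as a closed subgroup of the locally compact abelian group $\E_S(u)/K_e$. Its identity character extends to the whole group by Pontryagin duality.
\end{proof}

\subsection{Induced representations}
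Fix $u\in\cU$. For $g\in Gu$ with range $v$, the set $S(v)g$ is open in $Gu$. Hence $vGu$ is open in $Gu$, and so is $gS(u)$, which is open in $vG$. Since $\lambda_u$ is right invariant, there is a constant $w(g)>0$ with
\[
 \int_{gS(u)}\psi\,d\lambda_u=w(g)\int_{S(u)}\psi(gt)\,d\lambda^u(t)\qquad(\psi\in C_c(gS(u))).
\]
On $S(v)g$, the measure $\lambda_u$ is a translate of a Haar measure of the abelian group $S(v)$. So $\lambda_u$ is also invariant under $S(v)$ on the left. Therefore $w$ is constant on double cosets, and $w(u)=1$. For \'etale $G$, of course, $w\equiv1$.

For $\kappa\in X(u)$, let $H_\kappa$ be the Hilbert space of functions $\xi\colon\E u\to\mathbb C$ such that $\xi(e\sigma)=\xi(e)\kappa(\sigma)$ for $\sigma\in\E_S(u)$ and
\[
 \|\xi\|^2\coloneqq\sum_{gS\in Gu/S}w(g)|\xi(e)|^2<\infty.
\]
Let $\delta_\kappa\in H_\kappa$ be $\kappa$, extended by zero.

\begin{lemma}\label{lem:GNS}
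The formula $\rho_\kappa(f)\xi=f*\xi$ defines a representation of $A$ on $H_\kappa$ with cyclic vector $\delta_\kappa$. Put $\Lambda_\kappa(a)\coloneqq\rho_\kappa(a)\delta_\kappa$ and $\omega_\kappa(a)\coloneqq\langle\Lambda_\kappa(a),\delta_\kappa\rangle$. Then:
\begin{enumerate}
\item $\Lambda_\kappa(f)=\widehat f(\cdot,\kappa)$ for $f\in\cC(G;\E)$, and $\omega_\kappa$ is a state extending $\kappa$.
\item If $\Lambda_\kappa(a)=0$ for all $\kappa\in X$, then $a=0$.
\item If $S$ is closed, there is a faithful conditional expectation $\Phi\colon A\to B$ with $\kappa\circ\Phi=\omega_\kappa$ for all $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S(u)$ is clopen in $Gu$. Compressing $\theta_u$ to $L^2(S(u);\E)$ gives a positive contraction $E_u\colon A\to C_0(X(u))$, which sends $f$ to the Fourier transform of $f|_{\E_S(u)}$. So $\omega(a)\coloneqq E_u(a)(\kappa)$ is a state extending $\kappa$, and $\omega(f)=\widehat f(u,\kappa)$. By Fubini's theorem and the definition of $w$,
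\[
 \omega(f_2^**f_1)=\int_{Gu}\overline{f_2(x)}\,\widehat f_1(x,\kappa)\,d\lambda_u(x)=\bigl\langle\widehat f_1(\cdot,\kappa),\widehat f_2(\cdot,\kappa)\bigr\rangle .
\]
The vectors $\widehat f(\cdot,\kappa)=f*\delta_\kappa$ are exactly those supported on finitely many cosets. So $H_\kappa$ is the GNS space of $\omega$, and $f$ acts on these vectors by convolution. The same formula holds for all $\xi\in H_\kappa$, because each value $(f*\xi)(e)$ involves $\xi$ on only finitely many cosets. This proves the opening claim and (1).

Under the hypothesis of (2), $E_u(a^*a)=0$ for all $u$, so $\theta_u(a)$ vanishes on $L^2(S(u);\E)$. By right translation, $\theta_u(a)$ vanishes on every $L^2(Sg;\E)$, and hence $a=0$.

In (3), restriction to $\E_S$ maps $C_c(U;\E)$ into $C_c(U\cap S;\E)$, and $\kappa(f|_{\E_S})=\omega_\kappa(f)$. It therefore extends to a contractive projection onto $B$, which is faithful by (2).
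\end{proof}

Let $H_\kappa^v$ be the subspace of functions supported on $v\E u$. For $e\in\E$, define $L_e\colon H_\kappa^{s(e)}\to H_\kappa^{r(e)}$ by $(L_e\xi)(x)=\xi(e\inv x)$. This is a multiple of a unitary, since right $G(u)$-invariant Radon measures on $r(e)Gu$ are unique up to a scalar. For $e\in\E_S$ it is unitary.

For $\mu\in X$, a \emph{$\mu$-eigenvector} is a vector $\xi\in H_\kappa$, possibly zero, with $\rho_\kappa(b)\xi=\mu(b)\xi$ for all $b\in B$. Since $\Lambda_\kappa(ba-ab)=(\rho_\kappa(b)-\kappa(b))\Lambda_\kappa(a)$, Lemma~\ref{lem:GNS}(2) shows that
\begin{equation}\label{eq:commutant}
 a\text{ commutes with }B\iff\Lambda_\kappa(a)\text{ is a $\kappa$-eigenvector for every }\kappa\in X.
\end{equation}
For $(\mu,e,\kappa)\in Z$, define a function $\xi_{\mu,e,\kappa}$ on $\E u$, supported on $\E_Se\E_S$, by
\[
 \xi_{\mu,e,\kappa}(\tau e\sigma)\coloneqq\mu(\tau)\kappa(\sigma)\qquad(\tau,\sigma\in\E_S).
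\]
Compatibility is exactly the condition for this to be well defined.

\begin{lemma}\label{lem:eigen}
The $\mu$-eigenspace in $H_\kappa$ has an orthogonal basis consisting of one vector $\xi_{\mu,e,\kappa}$ for each double coset $SgS$ such that $(\mu,e,\kappa)\in Z$ and $\ind(g)<\infty$. Moreover, $\|\xi_{\mu,e,\kappa}\|^2=w(g)\ind(g)$.
\end{lemma}

\begin{proof}
We have $H_\kappa=\bigoplus_vH_\kappa^v$, and $B$ acts on $H_\kappa^v$ by the integrated form of the unitary representation $L$ of $\E_S(v)$. So $\xi$ is a $\mu$-eigenvector if and only if $\xi\in H_\kappa^{P(\mu)}$ and $\xi(\tau x)=\mu(\tau)\xi(x)$ for $\tau\in\E_S(P(\mu))$. On each double coset, such a function is either zero or a multiple of some $\xi_{\mu,e,\kappa}$. The latter has modulus one on $\ind(g)$ cosets, each of weight $w(g)$.
\end{proof}

\begin{lemma}\label{lem:N}
Suppose that $\kappa\mapsto\omega_\kappa(a)$ is continuous on $X$ for every $a\in A$. Then, for every $a\in A$, the function $N_a(e,\kappa)\coloneqq w(g)^{1/2}|\Lambda_\kappa(a)(e)|$ is continuous on $\E*X$.
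\end{lemma}

\begin{proof}
Let $U$ be small and $f\in C_c(U;\E)$. If $g\in U$, then $\Lambda_\kappa(f)$ is supported on $e\E_S$, by \eqref{eq:small}. So on the open set where $g\in U$ and $\kappa(f^*f)>0$, we have
\[
 N_a(e,\kappa)=\frac{|\langle\Lambda_\kappa(a),\Lambda_\kappa(f)\rangle|}{\|\Lambda_\kappa(f)\|}=\frac{|\omega_\kappa(f^*a)|}{\kappa(f^*f)^{1/2}}.
\]
These open sets cover $\E*X$.
\end{proof}

\section{The Weyl pair from an almost normal subgroupoid}\label{sec:Weyl}

\begin{assumption}\label{as:2}
In addition to Assumption~\ref{as:1}, $S$ is closed and almost normal.
\end{assumption}

\begin{thm}\label{thm:Cartan}
Under Assumption~\ref{as:2}, $B$ is a Cartan subalgebra of $A$ if and only if $F$ has empty interior in $\E*X$.
\end{thm}

For $\tau,\sigma\in\E_S$, write $(\mu,e,\kappa)\sim(\mu,\tau e\sigma,\kappa)$. Write $\approx$ in place of $\sim$ if $\tau$ and $\sigma$ can be chosen with $\mu(\tau)\kappa(\sigma)=1$. Thus two triples with last entry $\kappa$ are $\sim$-equivalent when their vectors in $H_\kappa$ are proportional, and $\approx$-equivalent when the factor is positive.

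\begin{thm}\label{thm:Weyl}
Suppose that Assumption~\ref{as:2} holds and that $B$ is Cartan. There is a continuous open surjection
\[
 \Delta\colon Z\to\Sigma,\qquad(\mu,e,\kappa)\mapsto\llbracket n,\kappa\rrbracket,
\]
where $n$ is any normalizer for which $\Lambda_\kappa(n)$ is a positive multiple of $\xi_{\mu,e,\kappa}$. It induces homeomorphisms $Z/{\approx}\to\Sigma$ and $Z/{\sim}\to W$.

The element $\Delta(\mu,e,\kappa)$ has range $\mu$ and source $\kappa$. Moreover, $\Delta(\nu,e',\mu)\Delta(\mu,e,\kappa)=\Delta(\nu,x,\kappa)$ for any $x\in r(e')\E s(e)$ such that
\begin{equation}\label{eq:product}
 \sum_{\tau\in\E_S(r(e'))/D_{(e')\inv}}\nu(\tau)\,\xi_{\mu,e,\kappa}\bigl((\tau e')\inv x\bigr)>0,
\end{equation}
and such an $x$ exists.
\end{thm}

If $S$ is normal, then $\mu$ is determined by $(e,\kappa)$, the sum \eqref{eq:product} has one term, and we may take $x=e'e$. This recovers the action groupoid and the twist of \cite[Theorem A]{Duw}.

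To prove the theorems, we need normalizers. We obtain them by cutting down a function on a small set from both sides, by functions on $X$ with small support. Local constancy of the index is what makes this work.

Given a small set $U$, call an open set $\Omega\subset X$ \emph{$U$-separated} if, for every $e\in\E_{U\cup U\inv}$, distinct elements of $\Omega\cap X(s(e))$ have distinct restrictions to $D_e$.

\begin{lemma}\label{lem:separation}
Every $\kappa\in X$ has a $U$-separated neighborhood.
\end{lemma}

\begin{proof}
Otherwise there are nets $e_i\in\E_{U\cup U\inv}$ and $\kappa_i\ne\kappa_i'$ in $X(s(e_i))$ such that $\kappa_i$ and $\kappa_i'$ agree on $D_{e_i}$ and both converge to $\kappa$. Since $U$ lies in a compact set, we may assume that $e_i\to e$. Then $s(e)=P(\kappa)$.

Let $\sigma^1,\dots,\sigma^m$ be a transversal for $D_e$ in $\E_S(s(e))$. After passing to a subnet, choose $\sigma_i^j\in\E_S(s(e_i))$ with $\sigma_i^j\to\sigma^j$. For $j\ne k$, the element $e(\sigma^j)\inv\sigma^ke\inv$ lies in the open set $\E\setminus\E_S$. So the $\sigma_i^j$ eventually lie in distinct cosets of $D_{e_i}$. As the index is locally constant, they eventually form a transversal.

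Now $\kappa_i'\overline{\kappa_i}$ is a nontrivial character of the finite group $\E_S(s(e_i))/D_{e_i}$, so
\[
 \sum_{j=1}^m\kappa_i'(\sigma_i^j)\overline{\kappa_i(\sigma_i^j)}=0.
\]
By Lemma~\ref{lem:dual}(2), the left-hand side converges to $m$, a contradiction.
\end{proof}

Call $n=b_1fb_2$ \emph{elementary} if $f\in C_c(U;\E)$ for a small set $U$, and $b_1,b_2\in B=C_0(X)$ vanish outside $U$-separated sets $\Omega_1,\Omega_2$. Then $n^*$ is elementary too. By Lemma~\ref{lem:separation} and partitions of unity on $X$, the elementary elements span a dense subspace of $A$. Put
\[
 c_n(\mu,e,\kappa)\coloneqq\mu(b_1)\,\widehat f(e,\kappa)\,\kappa(b_2).
\]

\begin{lemma}\label{lem:elementary}
Let $n$ be elementary, and let $\zeta$ be a $\kappa$-eigenvector in some $H_{\kappa'}$. If $(\mu,e,\kappa)\in Z$ with $g\in U$ and $\mu\in\Omega_1$, then
\begin{equation}\label{eq:action}
 \rho_{\kappa'}(n)\zeta=\frac{c_n(\mu,e,\kappa)}{\ind(g)}\sum_{\tau\in\E_S(r(e))/D_{e\inv}}\mu(\tau)L_{\tau e}\zeta .
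\end{equation}
This is a $\mu$-eigenvector, and in particular
\begin{equation}\label{eq:vector}
 \Lambda_\kappa(n)=\ind(g)\inv c_n(\mu,e,\kappa)\,\xi_{\mu,e,\kappa}.
\end{equation}
If there is no such triple, then $\rho_{\kappa'}(n)\zeta=0$. Finally, $n^*Bn$ and $nBn^*$ commute with $B$.
\end{lemma}

\begin{proof}
If $U$ contains no element with source $P(\kappa)$, then $f*\zeta=0$. Otherwise let $g$ be such an element. By \eqref{eq:small}, $f*\zeta$ is supported on $r(e)\E$, where it is given by
\[
 (f*\zeta)(x)=\int f(e\sigma)\zeta(\sigma\inv e\inv x)\,d\lambda^{s(e)}(\sigma)=\widehat f(e,\kappa)\,(L_e\zeta)(x).
\]
For $\tau\in D_{e\inv}$ we have $L_\tau L_e\zeta=\overline{\kappa(e\inv\tau e)}L_e\zeta$. Since $D_{e\inv}$ has finite index, $L_e\zeta$ is a finite sum of $\mu$-eigenvectors, one for each $\mu$ with $(\mu,e,\kappa)\in Z$. The $\mu$-component is $\ind(g)\inv\sum_\tau\mu(\tau)L_{\tau e}\zeta$. All these $\mu$ agree on $D_{e\inv}$, so at most one lies in $\Omega_1$, and $b_1$ annihilates the other components. This proves \eqref{eq:action} and the vanishing statement. For $\zeta=\delta_\kappa$, the sum in \eqref{eq:action} is supported on $\E_Se\E_S$ and equals $1$ at $e$, which gives \eqref{eq:vector}.

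Let $b\in B$. If $\Lambda_\kappa(n)\neq0$, there is a triple as above with $\kappa\in\Omega_2$, and $\Lambda_\kappa(bn)$ is a $\mu$-eigenvector. Apply the first part to $n^*$ and the triple $(\kappa,e\inv,\mu)$. It shows that $\Lambda_\kappa(n^*bn)$ is a $\kappa$-eigenvector. This is trivially also true if $\Lambda_\kappa(n)=0$. So $n^*bn$ commutes with $B$, by \eqref{eq:commutant}. The same argument applies to $n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cartan}]
Let $\Phi$ be the expectation from Lemma~\ref{lem:GNS}(3). Suppose that $F$ has empty interior, and let $a$ commute with $B$. The set
\[
 \{(e,\kappa)\in\E*X:e\notin\E_S,\ \Lambda_\kappa(a)(e)\ne0\}
\]
is open by Lemma~\ref{lem:N}. It is contained in $F$ by \eqref{eq:commutant} and Lemma~\ref{lem:eigen}, so it is empty. Hence $\Lambda_\kappa(a)=\omega_\kappa(a)\delta_\kappa=\Lambda_\kappa(\Phi(a))$ for all $\kappa$, and so $a=\Phi(a)$. Thus $B$ is maximal abelian. By Lemma~\ref{lem:elementary}, all elementary elements are then normalizers, so $B$ is Cartan.

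Conversely, let $(e,\kappa)$ be an interior point of $F$. As $F$ is $\T$-invariant, it contains a set $\E_U*\Omega$ around $(e,\kappa)$, with $U$ small and $\Omega$ a $U$-separated set. Choose $f\in C_c(U;\E)$ and $b\in C_c(\Omega)$ with $\widehat f(e,\kappa)\ne0\ne\kappa(b)$, and put $n=bfb$. If $\Lambda_{\kappa'}(n)\ne0$, then $\kappa'\in\Omega$ and some $e'\in\E_U$ has source $P(\kappa')$. Then $(\kappa',e',\kappa')\in Z$, so $\Lambda_{\kappa'}(n)$ is a $\kappa'$-eigenvector by \eqref{eq:vector}. Thus $n$ commutes with $B$. But $\Lambda_\kappa(n)(e)\ne0$ and $e\notin\E_S$, so $n\notin B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Weyl}]
Elementary elements are now normalizers. For such an element $n$, put
\[
 Z_n\coloneqq\{(\mu,e,\kappa)\in Z:g\in U,\ c_n(\mu,e,\kappa)\ne0\}.
\]
By Lemma~\ref{lem:dual}(2), $Z_n$ is open and $c_n$ is continuous on it. Since $U$, $\Omega_1$ and $\Omega_2$ can be chosen arbitrarily small, every $\T$-invariant open subset of $Z$ is a union of sets $Z_n$.

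By \eqref{eq:vector} and (W), $\Delta$ is well defined, and its fibres are the $\approx$-classes. The fibres of the induced map $Z\to W$ are the $\sim$-classes. On $Z_n$ we have
\[
 \Delta(\mu,e,\kappa)=\bigl\llbracket(\overline{c_n}/|c_n|)\,n,\kappa\bigr\rrbracket,
\]
so $\Delta$ is continuous. The vectors $\Lambda_\kappa(n)$ with $n$ elementary are total in $H_\kappa$. By (W), the vector of any normalizer is therefore proportional to one of them, so $\Delta$ is onto.

The image of $Z_n$ in $W$ is the open set $\{[n,\kappa]:\kappa\in\dom(n)\}$, so $Z\to W$ is open. As $\Delta(\mu,z\cdot e,\kappa)=\overline z\cdot\Delta(\mu,e,\kappa)$ and $\Sigma\to W$ is a locally trivial $\T$-bundle, $\Delta$ is open too. This gives both homeomorphisms.

Since $\xi_{\mu,e,\kappa}$ is a $\mu$-eigenvector, \eqref{eq:alpha} shows that the range of $\Delta(\mu,e,\kappa)$ is $\mu$. Finally, choose elementary $n$ and $n'$ such that $(\mu,e,\kappa)\in Z_n$ and $(\nu,e',\mu)\in Z_{n'}$, with $c_n>0$ and $c_{n'}>0$ at these points. The product in $\Sigma$ is $\llbracket n'n,\kappa\rrbracket$. By \eqref{eq:action}, the nonzero vector $\Lambda_\kappa(n'n)$ is a positive multiple of the sum in \eqref{eq:product}, viewed as a function of $x$. By surjectivity, it is also a positive multiple of some $\xi_{\nu,e'',\kappa}$. The latter is positive at $x$ exactly when $(\nu,x,\kappa)\approx(\nu,e'',\kappa)$.
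\end{proof}

\subsection{The Hausdorff case of Theorem~\ref{thm:Cartan}}
Under mild hypotheses, the dual can be eliminated from the criterion. The result is a counterpart of the conditions (max) and (ricc) of \cite[Theorem 3.3]{DWZ}. Put
\[
 F_0\coloneqq\{e\in\Iso(\E)\setminus\E_S:K_e\text{ is compact and }K_e\cap\T\cdot s(e)=\{s(e)\}\}.
\]

\begin{prop}\label{prop:F0}
Suppose that Assumption~\ref{as:2} holds and that $G$ is Hausdorff and second countable. Then $F$ has empty interior in $\E*X$ if and only if $F_0$ has empty interior in $\E$.
\end{prop}

\begin{proof}
For $b\in B$, we have $P(\{\kappa:\kappa(b)\ne0\})=\{u:\theta_u^S(b)\ne0\}$. This set is open, since matrix coefficients of $\theta^S_u(b)$ against elements of $C_c(S;\E_S)$ are continuous in $u$. So $P$ is open, and hence so is the projection $p\colon\E*X\to\E$.

By Lemma~\ref{lem:Z}(2), the slice $F^e\coloneqq\{\kappa:(e,\kappa)\in F\}$ is either empty or a coset of the annihilator of $\pi(K_e)$. An annihilator has interior exactly when the annihilated subgroup is relatively compact. So $F^e$ has interior in $X(s(e))$ if and only if $e\in F_0$. In particular, $p$ maps the interior of $F$ into that of $F_0$.

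Conversely, suppose that $F_0$ has interior, and let $(\Omega_k)$ be a countable basis of $X$. The sets
\[
 M_k\coloneqq\{e:\emptyset\ne\Omega_k\cap X(s(e))\subset F^e\}
\]
cover $F_0$. By Baire's theorem, there are $k$ and a nonempty open $V\subset F_0$ in which $M_k\cap V$ is dense. As $p$ is open, $(M_k\cap V)*\Omega_k\subset F$ is dense in the nonempty open set $V*\Omega_k$. Lemma~\ref{lem:Z}(1) gives $V*\Omega_k\subset F$.
\end{proof}

\section{$C^*$-diagonals}\label{sec:diag}

We now make no assumption on $S$ beyond openness.

\begin{thm}\label{thm:diag}
Let $\E$ be a twist over a locally compact groupoid $G$ with Haar system, let $S$ be an open subgroupoid, and put $Y=S\z$. Then $B=\csr(S;\E_S)$ is a $C^*$-diagonal in $A=\csr(G;\E)$ if and only if the following three conditions hold.
\begin{itemize}[leftmargin=4em]
\item[\textup{(ab)}] $\E_S$ is abelian and $Y$ is conull.
\item[\textup{(ind)}] The function $g\mapsto|SgS/S|$ is finite and locally constant on $G|_Y$.
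\item[\textup{(com)}] For every $u\in Y$ and $e\in\E(u)\setminus\E_S$, the closure of $[e,\E_S]$ in $\E(u)$ contains $z\cdot u$ for some $z\in\T\setminus\{1\}$.
\end{itemize}
In this case $S$ is closed in $G|_Y$, and Theorem~\ref{thm:Weyl}, applied to $G|_Y$, describes the Weyl pair.
\end{thm}

We begin with two lemmas, both under Assumption~\ref{as:1}.

\begin{lemma}\label{lem:com}
Condition \textup{(com)} is equivalent to $F=\emptyset$, and it implies that $S$ is closed.
\end{lemma}

\begin{proof}
Since $\E_S(u)$ is clopen in $\E(u)$, the closure of $[e,\E_S]$ meets it in $K_e$. So the equivalence follows from Lemma~\ref{lem:Z}(2).

Suppose that $e_i\in\E_S$ converges to $e$. By Lemma~\ref{lem:dual}(3), after passing to a subnet there are $\kappa_i\in X(s(e_i))$ converging to some $\kappa$. The triples $(\kappa_i,e_i,\kappa_i)$ are compatible, so $(\kappa,e,\kappa)\in Z$ by Lemma~\ref{lem:Z}(1). If $F=\emptyset$, this forces $e\in\E_S$.
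\end{proof}

\begin{lemma}\label{lem:necessity}
If $B$ is Cartan, then $\ind$ is finite. If $B$ is a $C^*$-diagonal, then $\ind$ is also locally constant, and $F=\emptyset$.
\end{lemma}

\begin{proof}
Let $n$ be a normalizer with $\Lambda_\kappa(n)\ne0$. By \eqref{eq:alpha}, the vector state of $\Lambda_\kappa(n)$ restricts to a character of $B$, so $\Lambda_\kappa(n)$ is an eigenvector. These vectors are total in $H_\kappa$. Hence, for every $(e,\kappa)\in\E*X$, some normalizer $n$ has $\Lambda_\kappa(n)(e)\ne0$. Lemma~\ref{lem:eigen} then gives $\ind(g)<\infty$.

Now let $B$ be a $C^*$-diagonal with expectation $\Phi$. By uniqueness of extensions, $\omega_\kappa=\kappa\circ\Phi$, so Lemma~\ref{lem:N} applies. The unique extension of a pure state is pure, so $\rho_\kappa$ is irreducible. Two unit $\mu$-eigenvectors in $H_\kappa$ both define extensions of $\mu$, hence the same state, and so they are proportional. Thus every eigenspace has dimension at most one.

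If $(e,\kappa)\in F$, then $\delta_\kappa$ and $\xi_{\kappa,e,\kappa}$ would be nonzero orthogonal $\kappa$-eigenvectors. So $F=\emptyset$.

Let $n$ be a normalizer, and suppose that $N_n(e,\kappa)>0$. By Lemma~\ref{lem:eigen} and the dimension bound, $\Lambda_\kappa(n)$ is a multiple of a single vector $\xi_{\mu,e,\kappa}$. Taking norms gives
\[
 \ind(g)=\frac{\kappa(n^*n)}{N_n(e,\kappa)^2}.
\]
The open sets $\{N_n>0\}$ cover $\E*X$, so $(e,\kappa)\mapsto\ind(g)$ is continuous there. If $e_i\to e$ in $\E$, then by Lemma~\ref{lem:dual}(3) a subnet lifts to a convergent net $(e_i,\kappa_i)\to(e,\kappa)$. Along this subnet, $\ind(\pi(e_i))$ is eventually equal to $\ind(g)$. Hence $\ind$ is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
If $B$ is a $C^*$-diagonal, then (ab) holds by Lemma~\ref{lem:reduction}(1) and (2). So in both directions we may assume (ab). By Lemma~\ref{lem:reduction}(3) we may then replace $G$ by $G|_Y$, so that Assumption~\ref{as:1} holds. Lemmas~\ref{lem:com} and~\ref{lem:necessity} show that (ind) and (com) are necessary.

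Conversely, assume (ind) and (com). By Lemma~\ref{lem:com}, $S$ is closed and $F=\emptyset$. So Assumption~\ref{as:2} holds, and $B$ is Cartan by Theorem~\ref{thm:Cartan}.

Let $\phi$ be a state extending $\kappa\in X$. Since $S$ is clopen, $A$ is densely spanned by $B$ and the elementary elements $n$ whose small set $U$ is disjoint from $S$. It suffices to show that $\phi(n)=0$ for each such $n$. By Lemma~\ref{lem:elementary} and $F=\emptyset$, the vector $\Lambda_\kappa(n)$ is either zero or a $\mu$-eigenvector with $\mu\ne\kappa$. In both cases there is $b\in B$ with $\kappa(b)=1$ and $\Lambda_\kappa(bn)=0$. Now $B$ lies in the multiplicative domain of $\phi$, and $n^*b^*bn\in B$. Therefore
\[
 |\phi(n)|^2=|\phi(bn)|^2\le\phi(n^*b^*bn)=\kappa(n^*b^*bn)=\|\Lambda_\kappa(bn)\|^2=0.\qedhere
\]
\end{proof}

Theorem~\ref{thm:B} is the case $Y=\cU$. If $G$ is \'etale, then $\T\cdot u$ is open in $\E(u)$, so the closure in (com) may be omitted.

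\subsection{Corollaries and applications of Theorem~\ref{thm:diag}}\label{ssec:applications}

Without a twist, normality is automatic. The following removes from \cite[Corollary 5.8]{Duw} the assumptions on normalizers, as well as the Hausdorff and \'etale hypotheses.

\begin{cor}
Let $S$ be an open subgroupoid containing $\cU$. Then $\csr(S)$ is a $C^*$-diagonal in $\csr(G)$ if and only if $S$ is abelian and $S=\Iso(G)$.
\end{cor}

\begin{proof}
In $\T\times G$, all commutators lie in the closed set $\{1\}\times G$. So (com) says that $S=\Iso(G)$, and this subgroupoid is normal.
\end{proof}

Next we turn to Renault's question. If $S$ is normal and $\E_S$ is abelian, then $G/S$ acts on $X$ by $(gS\cdot\kappa)(\tau)=\kappa(e\inv\tau e)$. The action is \emph{topologically free} if the points with trivial stabilizer are dense.

\begin{cor}\label{cor:Renault}
Let $\E$ be a twist over a locally compact groupoid $G$, not assumed to have a Haar system. Let $S\supset\cU$ be a closed normal subgroupoid, not necessarily open, with $\E_S$ abelian.
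\begin{enumerate}
\item $G/S$ acts freely on $X$ if and only if \textup{(com)} holds.
\item Suppose that $G$ is Hausdorff and second countable with a Haar system, and that $S$ is open. Then the action is topologically free if and only if $F_0$ has empty interior in $\E$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The coset $gS$ fixes $\kappa\in X(u)$ if and only if $e\in\E(u)$ and $\kappa$ is trivial on $[e,\E_S]\subset\E_S(u)$. The proof of Lemma~\ref{lem:Z}(2), which involves only the locally compact abelian group $\E_S(u)$, now applies.

(2) The points with nontrivial stabilizer form the image of $F$ under the open projection $q\colon\E*X\to X$. If $F$ has interior, then so does $q(F)$. Suppose that $F$ has empty interior, and let $U$ be small and disjoint from $S$. The set $F\cap(\E_U*X)$ is relatively closed, and by \eqref{eq:small} it is a union of fibres of $q|_{\E_U*X}$. So its image is nowhere dense. Countably many such $U$ cover $G\setminus S$, so the complement of $q(F)$ is dense by Baire's theorem. Now apply Proposition~\ref{prop:F0}.
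\end{proof}

\begin{example}[A diagonal that needs a non-normal subgroup]\label{ex:36}
Let $T\subset\mathrm{SU}(2)$ be the binary tetrahedral group. It has a quotient map $\epsilon\colon T\to\Z/3$ with kernel $\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Let $c,d\in\mathrm U(3)$ be the clock and shift matrices, so that $c^3=d^3=1$ and $cd=\mathrm{e}^{2\pi i/3}dc$. Then
\[
 E\coloneqq\{z\,x\otimes c^{\epsilon(x)}d^l:z\in\T,\ x\in T,\ l\in\Z/3\}\subset\mathrm U(6)
\]
is a twist over $\Gamma=E/\T\cong A_4\times\Z/3$. Let $H\cong\Z/6$ be generated by the images of $\mathbf i\otimes1$ and $1\otimes d$. Then $E_H$ is abelian and $H$ is not normal.

Let $e=z\,x\otimes c^{\epsilon(x)}d^l\notin E_H$. If $\epsilon(x)\ne0$, the commutator of $e$ with $1\otimes d$ is a nontrivial cube root of unity. Otherwise $x\in\{\pm\mathbf j,\pm\mathbf k\}$, and $e$ anticommutes with $\mathbf i\otimes1$. So (com) holds, and $\csr(H;E_H)$ is a $C^*$-diagonal in $\csr(\Gamma;E)$.

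Every non-scalar element of $E$ has trace zero, so $\csr(\Gamma;E)\cong M_6(\mathbb C)$. A subgroup that gives a maximal abelian subalgebra must therefore be abelian of order $6$. No such subgroup is normal, because $\Gamma$ has no central element of order $2$.
\end{example}

\begin{example}[Local constancy is needed]\label{ex:jump}
Given a twist $E$ over a finite group $\Gamma$, and subgroups $H,\Gamma_0\le\Gamma$, put $\overline\N=\N\cup\{\infty\}$ and
\[
 G\coloneqq(\N\times\Gamma)\cup(\{\infty\}\times\Gamma_0)\subset\overline\N\times\Gamma,\qquad S\coloneqq G\cap(\overline\N\times H).
\]
Then $G$ is a Hausdorff \'etale group bundle, twisted by the restriction of $\overline\N\times E$, and $S$ is clopen.

Take $E$, $\Gamma$ and $H$ from Example~\ref{ex:36}, and let $\Gamma_0=\langle\gamma\rangle\times\Z/3$ with $\gamma\in A_4$ of order $3$. Condition (com) holds in every fibre, so every fibre of $B\subset A$ is a $C^*$-diagonal. However, $\ind(k,\gamma)=2$ for $k\in\N$, whereas $\ind(\infty,\gamma)=1$. So $B$ is not a $C^*$-diagonal in $A$.
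\end{example}

\begin{example}[A Cartan subalgebra that violates (ind)]\label{ex:Cartan}
Let $E_0\subset\mathrm U(4)$ be generated by $\T$, $y=\diag(1,1,-1,-1)$ and $\diag(1,-1,1,-1)$. The cyclic shift $t$ normalizes $E_0$. Apply the construction of Example~\ref{ex:jump} to $E=E_0\langle t\rangle$, with $\Gamma_0=E_0/\T$ and $H=\langle\pi(t)\rangle$.

Then $A$ consists of the convergent sequences in $M_4(\mathbb C)$ with diagonal limit, and $B$ consists of the sequences of circulant matrices with scalar limit. The subalgebra $B$ is maximal abelian, and it has a faithful expectation because $S$ is clopen. It is regular, since $A$ is generated by finitely supported normalizers and the constant normalizer $\diag(1,i,-1,-i)$. So $B$ is Cartan. Yet $\ind(k,\pi(y))=2$ for $k\in\N$ and $\ind(\infty,\pi(y))=1$.
\end{example}

\begin{example}[Two non-\'etale phenomena]
Let $(\alpha,\beta)$ generate a dense subgroup of $\T^2$. Let $\E=(\T\times\T\times\Z)\rtimes\Z$, where the generator acts by $(z,y,k)\mapsto(\alpha^kz,\beta^ky,k)$. The first circle is central. Let $G$ be the quotient by it, and let $S=\T\times\Z$. For $e\notin\E_S$, the group $[e,\E_S]$ meets the central circle trivially but is dense in $\T\times\T\times\{0\}$. So $B$ is a $C^*$-diagonal, and the closure in (com) cannot be omitted.

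Next, let $G=\overline\N\times\overline\N$ be the pair groupoid, with the Haar system given by the measure $\sum_{k\in\N}2^{-k}\delta_k$. The open subgroupoid $S=\{(k,k):k\in\N\}$ gives the usual diagonal in the compact operators, although it omits the unit $\infty$. So ``conull'' in (ab) cannot be replaced by $Y=\cU$.
\end{example}

\section{Open problems}\label{sec:problems}

For an open subgroup of a locally compact group, $\ind$ is automatically locally constant. In that case, Lemma~\ref{lem:necessity} and Theorem~\ref{thm:Cartan} also decide when $B$ is Cartan. Example~\ref{ex:Cartan} shows that they do not do so for groupoids.

\begin{problem}
Characterize the open subgroupoids that give Cartan subalgebras when $\ind$ is finite but not locally constant.
\end{problem}

Corollary~\ref{cor:Renault} answers the question in \cite[Problem 6.2]{Duw} on freeness, but only part of the question on topological freeness.

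\begin{problem}
Describe, in terms of commutators, when $G/S$ acts topologically freely on $\widehat S^{\E}$ for a closed normal subgroupoid $S$ that is not open.
\end{problem}

\begin{thebibliography}{ADHMNY}

\bibitem[ADHMNY]{ADHMNY} D. Archey, A. Duwenig, S. Hua, K. McCormick, R. Norton and D. Yang, \emph{Cartan subalgebras in self-similar graph $C^*$-algebras}, arXiv:2606.18204.

\bibitem[BGM]{BGM} N. Ben David, Y. Ginosar and E. Meir, \emph{Isotropy in group cohomology}, arXiv:1309.2438.

\bibitem[BNRSW]{BNRSW} J. H. Brown, G. Nagy, S. Reznikoff, A. Sims and D. P. Williams, \emph{Cartan subalgebras in $C^*$-algebras of Hausdorff \'etale groupoids}, Integral Equations Operator Theory \textbf{85} (2016).

\bibitem[Duw]{Duw} A. Duwenig, \emph{Non-traditional $C^*$-diagonals in twisted groupoid $C^*$-algebras}, arXiv:2505.17913.

\bibitem[DGN]{DGN} A. Duwenig, E. Gillaspy and R. Norton, \emph{Analyzing the Weyl construction for dynamical Cartan subalgebras}, arXiv:2010.04137.

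\bibitem[DGNRW]{DGNRW} A. Duwenig, E. Gillaspy, R. Norton, S. Reznikoff and S. Wright, \emph{Cartan subalgebras for non-principal twisted groupoid $C^*$-algebras}, J. Funct. Anal. \textbf{279} (2020).

\bibitem[DWZ]{DWZ} A. Duwenig, D. P. Williams and J. Zimmerman, \emph{Non-traditional Cartan subalgebras in twisted groupoid $C^*$-algebras}, arXiv:2403.15255.

\bibitem[FGS]{FGS} J. Fang, M. Gao and R. R. Smith, \emph{The relative weak asymptotic homomorphism property for inclusions of finite von Neumann algebras}, arXiv:1005.3049.

\bibitem[IKRSW]{IKRSW} M. Ionescu, A. Kumjian, J. N. Renault, A. Sims and D. P. Williams, \emph{$C^*$-algebras of extensions of groupoids by group bundles}, J. Funct. Anal. \textbf{280} (2021).

\bibitem[KS]{KS} M. Khoshkam and G. Skandalis, \emph{Regular representation of groupoid $C^*$-algebras and applications to inverse semigroups}, J. Reine Angew. Math. \textbf{546} (2002).

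\bibitem[Kum]{Kum} A. Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. \textbf{38} (1986).

\bibitem[Mac]{Mac} G. W. Mackey, \emph{On induced representations of groups}, Amer. J. Math. \textbf{73} (1951).

\bibitem[MRW]{MRW} P. S. Muhly, J. N. Renault and D. P. Williams, \emph{Continuous-trace groupoid $C^*$-algebras.\ III}, Trans. Amer. Math. Soc. \textbf{348} (1996).

\bibitem[MW]{MW} P. S. Muhly and D. P. Williams, \emph{Renault's equivalence theorem for groupoid crossed products}, NYJM Monographs \textbf{3}, 2008.

\bibitem[Pit]{Pitts} D. R. Pitts, \emph{Normalizers and approximate units for inclusions of $C^*$-algebras}, Indiana Univ. Math. J. \textbf{72} (2023).

\bibitem[Raa]{Raad} A. I. Raad, \emph{A generalization of Renault's theorem for Cartan subalgebras}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem[Ren80]{Ren80} J. Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Math. \textbf{793}, Springer, 1980.

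\bibitem[Ren08]{Ren08} J. Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008).

\bibitem[Ren20]{RenExt} J. Renault, \emph{The $C^*$-algebra of a twisted groupoid extension}, arXiv:2012.02995.

\end{thebibliography}

\end{document}
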